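\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb R}
\def\uu{\underline{u}}
\def\bu{\overline{u}}
\def\epsilon{\varepsilon}
\newcommand{\carre}{\hfill$\Box$\par\addvspace{4mm}}

\newtheorem{theo}{Theorem}
\newtheorem{hyp}{Hypothesis}

\title{A short proof of acceleration in integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Garnier's theorems on the level sets of the solutions of $u_t=J\ast u-u+f(u)$, where $f$ is monostable and the kernel $J$ decays more slowly than every exponential. The infinite speed of propagation and the lower bound for every level set come from one subsolution with separated variables, $A(t)e^{-\eta|x-z|}$, centred at the point $z$ where the solution is to be estimated. No spreading or hair-trigger theorem is needed. The upper bound comes from a supersolution proportional to $\sqrt J$, which works under both of Garnier's hypotheses on the tail. Three of the original assumptions are never used, among them the finite first moment of $J$.
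\end{abstract}

\noindent{\it AMS\/}: 47G20, 45G10, 35B40.

\section{Introduction and main assumptions}

This paper is concerned with the propagation of the solution of
\begin{equation}\label{eq:1}
\left\{
\begin{array}{l}
u_t=J\ast u-u+f(u),\quad t>0,\ x\in\R,\\
u(0,x)=u_0(x),\quad x\in\R,
\end{array}
\right.
\end{equation}
where $(J\ast u)(t,x)=\int_\R J(y)u(t,x-y)\,dy$. In ecology, $u$ is the density of a population whose members reproduce locally and move by jumps distributed according to $J$. The tail of $J$ measures how often very long jumps occur~\cite{KotLew96,MedKot03}.

The following assumptions hold throughout. The initial datum $u_0:\R\to[0,1]$ is continuous, has compact support and is not identically zero. The reaction term is monostable:
\begin{equation}\label{hyp:f}
f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad f>0\hbox{ in }(0,1),\quad f'(0)>0.
\end{equation}
We do not impose the KPP condition $f(s)\le f'(0)s$. The kernel satisfies
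\begin{equation}\label{hyp:J1}
J\hbox{ is continuous, positive, even, nonincreasing on }[0,\infty),\quad \int_\R J=1,
\end{equation}
and it is of class $C^1$ for large $x$, with
\begin{equation}\label{hyp:J2}
q(x):=-\frac{J'(x)}{J(x)}\to0\quad\hbox{as }x\to+\infty.
\end{equation}

Kernels with a finite exponential moment lead to a finite spreading speed~\cite{Wei82}. Under~\eqref{hyp:J2}, on the contrary, there are no travelling waves~\cite{Yag09}, and Garnier~\cite{Gar11} proved that the level sets of $u$ accelerate: they lie where $-\ln J(x)$ is of order $t$. For the lower bound he uses the subsolution $g(CJ(x)e^{rt})$, where $g(s)=s-Bs^{1+\delta}$ is cut off at its maximum. This only reaches small levels. The other levels, and the infinite speed, are obtained by truncating the kernel and applying a spreading theorem from~\cite{LutPasLew05}. For the upper bound he constructs one supersolution for each of two classes of kernels.

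Later works give sharper estimates for KPP reactions. Finkelshtein, Kondratiev and Tkachov~\cite{FKT19,FT19} locate the level sets at $-\ln J(x)\sim f'(0)t$ for kernels with regular tails. The proof in~\cite{FT19} combines a subsolution of a linear equation, the hair-trigger theorem of~\cite{FT18} and a Kesten-type bound on convolution powers. The paper closest in purpose to ours is that of Bouin, Garnier, Henderson and Patout~\cite{BGHP18}, who give a simpler proof for $f(u)=u(1-u)$ with barriers built from $(1+e^{-t}/J(x))^{-1}$. They estimate the action of the convolution on this profile under concavity and growth conditions on $-\ln J$, which exclude some of the kernels of~\cite{Gar11}. Hu~\cite{Hu26} recently refined their construction for algebraic kernels and located the level sets up to a constant factor.

In all these proofs the subsolution is modelled on the tail of $J$ and describes the whole front at once. We treat one point $z$ at a time. At time $1$ the solution lies above a fixed multiple of $J(z)e^{-\eta|x-z|}$, for $\eta>0$ as small as we wish. By the triangle inequality, dispersal costs this profile only a small rate of decay, whatever the kernel. The profile can therefore grow without moving or changing its shape, almost at rate $f'(0)$ while it is small, and up to any height below $1$. We have not found this argument in the literature.

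Several ingredients are not new. The idea that a slowly varying tail grows as if there were no dispersal is that of Hamel and Roques~\cite{HamRoq10}. The bound $u(1,\cdot)\ge e^{-1}J\ast u_0$, and the use of a power of $J$ in a supersolution, come from~\cite{Gar11}. Inequality~\eqref{eq:potter} below is a form of Potter's bound~\cite{BGT87}, and~\eqref{eq:ab} is in the spirit of Pitman's criterion for subexponential distributions~\cite{Pit80}. We prove all that we use, apart from the Cauchy--Lipschitz theorem and Gronwall's lemma.

\section{Main results}\label{sec:results}

For $\lambda\in(0,1)$ and $t\ge0$, let
\[
E_\lambda(t)=\{x\in\R:\ u(t,x)=\lambda\}.
\]
The three statements below are Theorems~1--3 of~\cite{Gar11}, with fewer assumptions. The first says that the speed of propagation is infinite.

\begin{theo}\label{th:1}
Assume \eqref{hyp:f}--\eqref{hyp:J2}. For every $c\ge0$,
\begin{equation}\label{eq:spread}
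\min_{|x|\le ct}u(t,x)\to1\quad\hbox{as }t\to\infty.
\end{equation}
For every $\lambda\in(0,1)$ there is $t_\lambda\ge0$ such that $E_\lambda(t)$ meets both half-lines for $t\ge t_\lambda$, and
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{\min\big(E_\lambda(t)\cap[0,\infty)\big)}{t}
=\lim_{t\to\infty}\frac{-\max\big(E_\lambda(t)\cap(-\infty,0]\big)}{t}=+\infty.
\end{equation}
\end{theo}

In the arXiv version of~\cite{Gar11} the limit in~\eqref{eq:spread} is printed as $0$. This is a misprint, as the proof given there shows. The second theorem bounds the position of the level sets from below.

\begin{theo}\label{th:2}
Assume \eqref{hyp:f}--\eqref{hyp:J2}. For every $\lambda\in(0,1)$ and $\epsilon\in(0,f'(0))$ there is $T_{\lambda,\epsilon}\ge t_\lambda$ such that
\[
E_\lambda(t)\subset\big\{x\in\R:\ J(x)\le e^{-(f'(0)-\epsilon)t}\big\}\quad\hbox{for all }t\ge T_{\lambda,\epsilon}.
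\]
\end{theo}

The bound from above requires one of two conditions on the function $q$ defined in~\eqref{hyp:J2}.

\begin{hyp}\label{h:1}
The function $q$ is nonincreasing for large $x$.
\end{hyp}

\begin{hyp}\label{h:2}
One has $q(x)=O(1/x)$ as $x\to+\infty$.
\end{hyp}

\begin{theo}\label{th:3}
Assume \eqref{hyp:f}--\eqref{hyp:J2} and either Hypothesis~\ref{h:1} or Hypothesis~\ref{h:2}. There is $\rho>f'(0)$ such that, for every $\lambda\in(0,1)$ and some $T_\lambda\ge t_\lambda$,
\[
E_\lambda(t)\subset\big\{x\in\R:\ J(x)\ge e^{-\rho t}\big\}\quad\hbox{for all }t\ge T_\lambda.
\]
\end{theo}

In~\cite{Gar11} it is also assumed that $\int_\R|x|J(x)\,dx<\infty$, that $f(s)\ge f'(0)s-Ms^{1+\delta}$ near $0$ for some $M\ge0$ and $\delta>0$, and, as part of Hypothesis~\ref{h:1}, that $J^{\epsilon_0}$ is integrable for some $\epsilon_0\in(0,1)$. We need none of these conditions.

\section{Case studies}

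We recall what the theorems give for the standard kernels of~\cite{Gar11}. Fix $\epsilon\in(0,f'(0))$ and $\tilde\rho>\rho$. The formulas for $J$ are assumed for large $|x|$, and the estimates hold for large $t$ and every $x_\lambda(t)\in E_\lambda(t)$.
\begin{itemize}
\item If $J(x)=Ce^{-\alpha|x|/\ln|x|}$ with $\alpha>0$, then Hypothesis~\ref{h:1} holds and
\[
(f'(0)-\epsilon)\,t\ln t\le\alpha|x_\lambda(t)|\le\tilde\rho\,t\ln t.
\]
\item If $J(x)=Ce^{-\beta|x|^\alpha}$ with $0<\alpha<1$ and $\beta>0$, then Hypothesis~\ref{h:1} holds and
\[
(f'(0)-\epsilon)\,t\le\beta|x_\lambda(t)|^\alpha\le\tilde\rho\,t.
\]
\item If $J(x)=C|x|^{-\alpha}$ with $\alpha>1$, then both hypotheses hold and
\[
(f'(0)-\epsilon)\,t\le\alpha\ln|x_\lambda(t)|\le\tilde\rho\,t.
\]
\end{itemize}
In the last example the first moment is infinite for $1<\alpha\le2$, so this range is not covered by~\cite{Gar11}. For KPP reactions it is treated in~\cite{FT19,Hu26}.

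\section{Proofs of the Theorems}

\subsection{Two preliminary facts}

\paragraph*{The comparison principle.}
Extend $f$ by $0$ outside $[0,1]$. It is then Lipschitz on $\R$, with constant $L=\max_{[0,1]}|f'|$. The map $v\mapsto J\ast v-v+f(v)$ is Lipschitz on the space $C_0(\R)$ of continuous functions vanishing at infinity, so~\eqref{eq:1} has a unique solution $u\in C^1([0,\infty);C_0(\R))$.

Let $v$ be a subsolution and $w$ a supersolution for $t\ge t_0$, with $v(t_0,\cdot)\le w(t_0,\cdot)$. Both are taken continuous and piecewise $C^1$ in $t$, with values in the bounded continuous functions. Then $v\le w$ for $t\ge t_0$. Indeed, let $m(t)=\sup_x(v-w)^+(t,x)$. Wherever $v>w$ we have $(v-w)_t\le(1+L)m(t)$. Hence $m(t)\le(1+L)\int_{t_0}^tm$, and $m\equiv0$ by Gronwall's lemma. In particular $0\le u\le1$.

\paragraph*{The slow decay of $J$.}
For every $\eta>0$ there is $k_\eta>0$ such that
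\begin{equation}\label{eq:potter}
J(x)\ge k_\eta\,J(z)\,e^{-\eta|x-z|}\quad\hbox{for all }x,z\in\R.
\end{equation}
Indeed, choose $R>0$ such that $|q|\le\eta$ on $[R,\infty)$. The function $x\mapsto\ln J(\max(|x|,R))$ is $\eta$-Lipschitz on $\R$ and differs from $\ln J$ by a bounded function.

\subsection{Proof of Theorems~\ref{th:1} and~\ref{th:2}}

Both theorems follow from one claim: \emph{for every $\lambda\in(0,1)$ and $r\in(0,f'(0))$ there is $C>0$ such that, for all $t\ge1$ and $z\in\R$,}
\begin{equation}\label{eq:claim}
J(z)e^{rt}\ge C\quad\Longrightarrow\quad u(t,z)\ge\lambda.
\end{equation}
By~\eqref{hyp:f}, we can choose $s_0\in(0,\lambda)$ and $\mu>0$ so small that
\begin{equation}\label{eq:mu}
f(s)\ge(r+\mu)s\ \hbox{ on }[0,s_0],\qquad f(s)\ge2\mu s\ \hbox{ on }[0,\lambda].
\end{equation}
By dominated convergence, we can then choose $\eta>0$ with $\int_\R J(y)e^{-\eta|y|}\,dy\ge1-\mu$. Given $z\in\R$, set
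\[
\psi(x)=e^{-\eta|x-z|}.
\]
The triangle inequality gives $\psi(x-y)\ge e^{-\eta|y|}\psi(x)$, and therefore
\begin{equation}\label{eq:psi}
J\ast\psi-\psi\ge-\mu\psi\quad\hbox{on }\R.
\end{equation}

\paragraph*{\underline{Step 1:} a bound at time $1$}
Since $f\ge0$, we have $(e^tu)_t\ge J\ast(e^tu)\ge0$. Thus $e^tu\ge u_0$, and so $(e^tu)_t\ge J\ast u_0$. Integrating over $t\in[0,1]$ and using~\eqref{eq:potter}, we get
\[
e\,u(1,x)\ge\int_\R J(x-y)u_0(y)\,dy\ge k_\eta J(z)\,\psi(x)\int_\R e^{-\eta|y|}u_0(y)\,dy.
\]
Hence there is $\kappa>0$, independent of $z$, such that
\begin{equation}\label{eq:seed}
u(1,\cdot)\ge\kappa J(z)\,\psi.
\end{equation}
Decreasing $\kappa$, we may assume that $\kappa J(0)\le s_0$.

\paragraph*{\underline{Step 2:} growth of the amplitude}
Let $A(t)$, $t\ge1$, be the continuous function which starts from $A(1)=\kappa J(z)$, satisfies $A'=rA$ until it reaches $s_0$, then satisfies $A'=\mu A$ until it reaches $\lambda$, and stays equal to $\lambda$ afterwards. Set
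\[
\uu(t,x)=A(t)\psi(x).
\]
Since $0<\uu\le A$, \eqref{eq:mu} gives $f(\uu)\ge(A'/A+\mu)\,\uu$ during each of the three phases. Together with~\eqref{eq:psi}, this yields
\[
\uu_t=\frac{A'}{A}\,\uu\le-\mu\uu+f(\uu)\le J\ast\uu-\uu+f(\uu).
\]
By~\eqref{eq:seed} and the comparison principle, $u\ge\uu$ for $t\ge1$. In particular $u(t,z)\ge A(t)$. Now $A(t)=\lambda$ as soon as
\[
t\ge1+\frac1r\ln\frac{s_0}{\kappa J(z)}+\frac1\mu\ln\frac\lambda{s_0}.
\]
This condition has the form $J(z)e^{rt}\ge C$ with $C$ independent of $z$, which proves~\eqref{eq:claim}.

\paragraph*{\underline{Step 3:} conclusion}
Let $c\ge0$, $r=f'(0)/2$ and $\gamma=r/(c+1)$. For $|x|\le ct$, \eqref{eq:potter} gives
\[
J(x)e^{rt}\ge k_\gamma J(0)e^{(r-\gamma c)t}=k_\gamma J(0)e^{\gamma t},
\]
which tends to infinity with $t$. Since $\lambda<1$ is arbitrary in~\eqref{eq:claim} and $u\le1$, we obtain~\eqref{eq:spread}. In particular, given $\lambda$, we have $u(t,0)>\lambda$ for $t$ beyond some $t_\lambda$. As $u(t,\cdot)\in C_0(\R)$, the set $E_\lambda(t)$ is then compact and meets both half-lines. For every $c$, it avoids $[-ct,ct]$ for large $t$ by~\eqref{eq:spread}. This gives~\eqref{eq:speed} and proves Theorem~\ref{th:1}.

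Finally, apply~\eqref{eq:claim} with the level $(1+\lambda)/2$ and with $r=f'(0)-\epsilon/2$. For $t\ge1$, every $x\in E_\lambda(t)$ satisfies $J(x)<Ce^{-rt}$, and $Ce^{-rt}\le e^{-(f'(0)-\epsilon)t}$ for large $t$. This proves Theorem~\ref{th:2}.\carre

\subsection{Proof of Theorem~\ref{th:3}}

Let $\phi=\sqrt J$. We first show that $J\ast\phi$ is bounded by a multiple of $\phi$.

\paragraph*{\underline{Step 1:} an inequality for the kernel}
We claim that there is $K>0$ such that
\begin{equation}\label{eq:ab}
J(a)\,\phi(b)\le K\,J(a/2)\,\phi(a+b)\quad\hbox{for all }0\le a\le b.
\end{equation}
Choose $\sigma>0$ such that, on $[\sigma,\infty)$, the function $q\ge0$ is defined and is either nonincreasing or bounded by $C_0/x$. For $a\le2\sigma$, the claim holds because $J(a)\le J(a/2)$ and, by~\eqref{eq:potter}, $J(a+b)\ge k_1e^{-2\sigma}J(b)$. For $a>2\sigma$, we write
\[
\ln\frac{J(a)\,\phi(b)}{J(a/2)\,\phi(a+b)}=\frac12\int_b^{a+b}q-\int_{a/2}^aq.
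\]
Under Hypothesis~\ref{h:1} the right-hand side is at most $\frac a2q(b)-\frac a2q(a)\le0$. Under Hypothesis~\ref{h:2} it is at most $C_0a/(2b)\le C_0/2$. This proves~\eqref{eq:ab}.

\paragraph*{\underline{Step 2:} the supersolution}
Given $x,y\in\R$, let $a$ be the smaller and $b$ the larger of $|y|$ and $|x-y|$. Then $\phi(y)\le\phi(a)$ and $\phi(a+b)\le\phi(x)$, so~\eqref{eq:ab} gives
\[
J(y)\phi(x-y)=\phi(y)\phi(a)\phi(b)\le J(a)\phi(b)\le K\Big[J\Big(\frac y2\Big)+J\Big(\frac{x-y}2\Big)\Big]\phi(x).
\]
Integrating in $y$, we obtain $J\ast\phi\le4K\phi$. Since $f(s)\le Ls$ for all $s\ge0$, the function
\[
\bu(t,x)=Be^{(4K+L)t}\phi(x)
\]
is a supersolution for every $B>0$. As $u_0$ has compact support, we can choose $B$ with $B\phi\ge u_0$, and then $u\le\bu$. Consequently, every $x\in E_\lambda(t)$ satisfies
\[
J(x)\ge(\lambda/B)^2e^{-2(4K+L)t}.
\]
Theorem~\ref{th:3} follows with any $\rho>2(4K+L)$. Such a $\rho$ exceeds $f'(0)$ because $L\ge f'(0)$.\carre

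\section{Discussion}

The proof of~\eqref{eq:claim} separates the two mechanisms behind acceleration. The tail of the kernel enters only in~\eqref{eq:seed}: a single long jump places a population of size comparable to $J(z)$ on a wide neighbourhood of $z$. From then on this population grows where it is, and the argument uses only that $J$ is a probability density. The time needed to reach a level $\lambda$ at $z$ is thus at most $r^{-1}\ln(1/J(z))$ plus a constant.

The same subsolution serves for all levels because its shape does not have to adapt to the nonlinearity. When $\lambda$ is close to $1$, or when $f$ is small somewhere in $(0,1)$, one simply takes a wider profile. This affects the constant $C$ but not the rate $r$, since~\eqref{eq:potter} holds for every $\eta>0$. For the same reason, neither the KPP condition nor a rate of convergence of $f(s)/s$ to $f'(0)$ is needed.

As in~\cite{Gar11}, the constant $\rho$ in Theorem~\ref{th:3} is not optimal. We do not recover the finer estimates obtained in~\cite{BGHP18,FKT19,FT19,Hu26} under stronger assumptions.

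\begin{thebibliography}{99}

\bibitem{BGT87}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
{\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{BGHP18}
E.~Bouin, J.~Garnier, C.~Henderson and F.~Patout.
Thin front limit of an integro-differential Fisher--KPP equation with fat-tailed kernels.
{\em SIAM J. Math. Anal.}, 50:3365--3394, 2018. arXiv:1705.10997.

\bibitem{FKT19}
D.~Finkelshtein, Y.~Kondratiev and P.~Tkachov.
Accelerated front propagation for monostable equations with nonlocal diffusion: multidimensional case.
{\em J. Elliptic Parabol. Equ.}, 5:423--471, 2019. arXiv:1611.09329.

\bibitem{FT18}
D.~Finkelshtein and P.~Tkachov.
The hair-trigger effect for a class of nonlocal nonlinear equations.
{\em Nonlinearity}, 31:2442--2479, 2018.

\bibitem{FT19}
D.~Finkelshtein and P.~Tkachov.
Accelerated nonlocal nonsymmetric dispersion for monostable equations on the real line.
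{\em Appl. Anal.}, 98:756--780, 2019. arXiv:1706.09647.

\bibitem{Gar11}
J.~Garnier.
Accelerating solutions in integro-differential equations.
{\em SIAM J. Math. Anal.}, 43:1955--1974, 2011. arXiv:1009.6088.

\bibitem{HamRoq10}
F.~Hamel and L.~Roques.
Fast propagation for KPP equations with slowly decaying initial conditions.
{\em J. Differential Equations}, 249:1726--1745, 2010.

\bibitem{Hu26}
Y.~Hu.
Nonlocal Fisher--KPP propagation with heavy tails.
Preprint, arXiv:2610.30986, 2026.

\bibitem{KotLew96}
M.~Kot, M.~A. Lewis and P.~van den Driessche.
Dispersal data and the spread of invading organisms.
{\em Ecology}, 77:2027--2042, 1996.

\bibitem{LutPasLew05}
F.~Lutscher, E.~Pachepsky and M.~A. Lewis.
The effect of dispersal patterns on stream populations.
{\em SIAM J. Appl. Math.}, 65:1305--1327, 2005.

\bibitem{MedKot03}
J.~Medlock and M.~Kot.
Spreading disease: integro-differential equations old and new.
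{\em Math. Biosci.}, 184:201--222, 2003.

\bibitem{Pit80}
E.~J.~G. Pitman.
Subexponential distribution functions.
{\em J. Austral. Math. Soc. Ser. A}, 29:337--347, 1980.

\bibitem{Wei82}
H.~F. Weinberger.
Long-time behavior of a class of biological models.
{\em SIAM J. Math. Anal.}, 13:353--396, 1982.

\bibitem{Yag09}
H.~Yagisita.
Existence and nonexistence of traveling waves for a nonlocal monostable equation.
{\em Publ. Res. Inst. Math. Sci.}, 45:925--953, 2009.

\end{thebibliography}

\end{document}
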